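\documentclass[12pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ri}{\mathrm i}
\newcommand{\mk}{\mathfrak}
\newcommand{\ol}{\overline}
\newcommand{\bU}{\mathbf U}
\newcommand{\bK}{\mathbf K_u}
\newcommand{\Gk}{\Gamma_{\mk k}}
\newcommand{\Gp}{\Gamma_{\mk p}}
\newcommand{\Dk}{\Delta_{\mk k}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\srank}{srank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{df}[theorem]{Definition}

\begin{document}

\title[Homogeneous Hypercomplex Structures -- a Short Proof]
{Homogeneous Hypercomplex Structures on Coset Spaces of Compact Lie
Groups -- a Short Proof of the Classification}
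\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Dimitrov and Tsanov which
describes all invariant hypercomplex structures on the coset spaces of
a compact Lie group. Up to a toral term, the second complex structure
is the coboundary of a single element of the complexified Lie algebra,
and this element is supported on the stem of the root system.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

In a series of two papers \cite{DT1,DT2}, Dimitrov and Tsanov
classified the left-invariant hypercomplex structures (LIHCS) on
compact Lie groups and their coset spaces. The answer is expressed
through the {\bf stem}, a distinguished set of strongly orthogonal
roots. Suppose that $\bU$ is compact and connected and that
$M=\bU/\bK$ carries a LIHCS $(I,J)$. The main theorem of \cite{DT2}
(Section 4.11 there) states that the Lie algebras of $\bU$ and $\bK$
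form a {\it hypercomplex pair}, and that $I$ and $J$ are given by
explicit formulas in terms of the stem.

Here we give a short proof of that theorem, with all its conclusions
(Theorem \ref{main}). As in \cite{DT2}, no metric on $M$ is involved
and $\bK$ may be disconnected. The action need not be effective.

The idea is to replace the operator $J$ by one element of the
complexified Lie algebra $\mk g$ of $\bU$. The structure $I$ provides a
subalgebra $\mk q\subset\mk g$, a Cartan subalgebra $\mk h$ and a set
of positive roots $\Delta^+$. Integrability makes $J$ a $1$-cocycle on
$\mk q$ with values in $\mk g/\mk q$. An eigenvalue argument then gives
a combination $A$ of negative root vectors such that
\begin{gather*}
JE_\alpha\equiv[A,E_\alpha]\pmod{\mk q},\qquad \alpha\in\Delta^+,\\
JH\equiv[A,H]\pmod{\mk h},\qquad H\in\mk h\cap\mk q .
\end{gather*}
We impose $J^2=-1$ on the root vectors of the stem, one after another,
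and find that $A$ involves only roots of the stem, with coefficients of
modulus one. The isotropy algebra and the formulas for $J$ are then
read off from $A$.

In Section \ref{sec:stem} we recall the stem and prove the properties
that we use. Section \ref{sec:pairs} contains the definitions needed to
state the theorem, and Section \ref{sec:nec} contains the proof. In
Section \ref{sec:ss} we recover the list of simply connected spaces by
counting simple roots, without going through the simple Lie algebras.

The only earlier proof of the general theorem known to us is that of
\cite{DT2}, which is also the one quoted in the recent paper \cite{BM}.
It passes to a complex group of biholomorphisms, varies the complement
of the isotropy algebra, and determines four matrices of coefficients
of $J$ from several families of Nijenhuis equations. It takes a number
of computations from \cite{DT1}, and it checks one property of the stem
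case by case. We need none of these steps. Besides elementary structure
theory we use only the standard integrability criterion on a coset
space and Borel's fixed point theorem.

The use of highest roots in quaternionic geometry goes back to Wolf
\cite{Wolf}, and the stem is Kostant's cascade (see \cite{Kostant}). The
structures themselves were constructed by Spindel, Sevrin, Troost and
Van Proeyen \cite{SSTV} and by Joyce \cite{Joyce}. Bedulli, Gori and
Podest\`a \cite{BGP} proved the classification under the assumption
that there is a naturally reductive hyper-Hermitian metric. From
\cite{BGP,DT1,DT2} we keep the plan of fixing $\mk h$ by means of $I$,
showing that $J$ sends a highest root vector into $\mk h$, and
descending along the stem. Our cocycle identity is a form of the mixed
Nijenhuis equation of Yano and Ako \cite{YA}, which is used in
\cite{BGP}, and its components appear in \cite[Section 4.9]{DT2}. The
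new step is to solve it in closed form before studying any individual
root. The device for this is the familiar fact that a Lie algebra acts
trivially on its own cohomology (see \cite{HS}).

The converse of the theorem, that the formulas do define a LIHCS when
$\bK$ is connected, is proved in \cite{Joyce} and
\cite[Section 3]{DT2}. We neither use nor reprove it.

\section{The stem}\label{sec:stem}

The material of this section is known (see \cite{DT1,Kostant}). We
include the proofs, so that nothing below depends on the lemmas of
\cite{DT1,DT2}.

\subsection{Notations}

We follow the notation of \cite{DT2}. Thus $\bU$ is a compact connected
Lie group with Lie algebra $\mk u$, the complexification of $\mk u$ is
$\mk g$, and $\tau$ is the conjugation of $\mk g$ with respect to
$\mk u$. Orthogonality refers to a fixed invariant symmetric bilinear
form on $\mk g$ which is negative definite on $\mk u$.

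Given a $\tau$-stable Cartan subalgebra $\mk h$, we write $\Delta$ for
the root system, $\Delta^+$ for a set of positive roots, $\Pi$ for its
basis, and $\mk n^\pm$ for the sum of the root spaces
$\mk g(\pm\alpha)$, $\alpha\in\Delta^+$. The roots are real on
$\mk h_\RR=\ri(\mk h\cap\mk u)$, which contains the coroots $H_\alpha$.
The coroot $H_\alpha$ is orthogonal to all root spaces, and its
orthogonal complement in $\mk h$ is $\ker\alpha$. We choose root vectors
with
\[
\tau E_\alpha=-E_{-\alpha},\qquad [E_\alpha,E_{-\alpha}]=H_\alpha,\qquad
[E_\alpha,E_\beta]=N_{\alpha,\beta}E_{\alpha+\beta},
\]
where the $N_{\alpha,\beta}$ are integers. Then
$N_{-\alpha,-\beta}=-N_{\alpha,\beta}$.

\subsection{Construction and properties}

For $\gamma\in\Delta^+$ put
\[
\Phi_\gamma^+=\{\alpha\in\Delta^+\mid\gamma-\alpha\in\Delta^+\},\qquad
\Psi_\gamma=\{\gamma\}\cup\Phi_\gamma^+ .
\]
A subset $\Gamma\subset\Delta^+$ is a {\bf stem} if $\Delta^+$ is the
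disjoint union of the sets $\Psi_\gamma$, $\gamma\in\Gamma$.

To construct one, start with $\Delta_1=\Delta$. As long as $\Delta_j$ is
not empty, choose one of its irreducible components, let $\gamma_j$ be
the highest root of that component with respect to
$\Delta_j^+=\Delta_j\cap\Delta^+$, and call the component
$\Theta_{\gamma_j}$. Then put
\[
\Delta_{j+1}=\{\alpha\in\Delta\mid
\alpha(H_{\gamma_1})=\dots=\alpha(H_{\gamma_j})=0\}.
\]
The process ends with $\Delta_{d+1}=\emptyset$, and we set
$\Gamma=\{\gamma_1,\dots,\gamma_d\}$. These roots are mutually
orthogonal. For distinct $\gamma,\delta\in\Gamma$ one writes
$\gamma\prec\delta$ if $\delta\in\Theta_\gamma$. A standard property of
highest roots \cite[Ch.~VI, \S1.8]{Bou} gives
\begin{equation}\label{hr}
\alpha(H_{\gamma_j})\in\{0,1\}\qquad
\text{for all }\alpha\in\Delta_j^+\setminus\{\gamma_j\}.
\end{equation}

\begin{lemma}\label{stem}
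Let $\gamma=\gamma_j$.

a) $\Phi_\gamma^+=\{\alpha\in\Delta_j\mid\alpha(H_\gamma)=1\}$.

b) If $\alpha\in\Delta_j$,
$\beta\in\Delta_j\cup\{\gamma_1,\dots,\gamma_{j-1}\}$ and
$\beta(H_\gamma)<\alpha(H_\gamma)$, then
$[E_{-\beta},E_\alpha]\in\mk n^+$.

c) The sets $\Psi_\gamma$ and $\Theta_\gamma$ have the same linear span.
\end{lemma}

\begin{proof}
By \eqref{hr}, a root of $\Delta_j$ with a positive value on $H_\gamma$
is a positive root.

a) If $\alpha\in\Delta_j$ and $\alpha(H_\gamma)=1$, then
$\gamma-\alpha=-s_\gamma(\alpha)$ has the same two properties, so both
roots are positive. Conversely, let $\gamma=\alpha+\beta$ with
$\alpha,\beta\in\Delta^+$. If $\alpha,\beta\in\Delta_i$ with $i<j$, their
values on $H_{\gamma_i}$ are non-negative and have sum $0$, so
$\alpha,\beta\in\Delta_{i+1}$. Hence $\alpha,\beta\in\Delta_j$. Their
values on $H_\gamma$ have sum $2$, so both are $1$ by \eqref{hr}.

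b) As $\alpha\ne\beta$, we may suppose that $\alpha-\beta$ is a root. If
$\beta\in\Delta_j$, this root lies in $\Delta_j$ and is positive on
$H_\gamma$, as required. If $\beta=\gamma_i$ with $i<j$, it lies in
$\Delta_i\setminus\{-\gamma_i\}$ and has the value $-2$ on
$H_{\gamma_i}$, which \eqref{hr} excludes.

c) The roots of $\Theta_\gamma$ which are not orthogonal to $\gamma$ form
the set $\pm\Psi_\gamma$. Their span is stable under the reflection in
any one of them. It is also stable under the reflections in the other
roots of $\Theta_\gamma$, since these fix $\gamma$ and so permute
$\pm\Psi_\gamma$. The Weyl group of an irreducible root system acts
irreducibly on its span, and c) follows.
\end{proof}

By a) and \eqref{hr}, $\Delta_j^+$ is the disjoint union of
$\Psi_{\gamma_j}$ and $\Delta_{j+1}^+$, so $\Gamma$ is a stem. It is the
only one. Indeed, if a stem $\Gamma'$ contains
$\gamma_1,\dots,\gamma_{j-1}$, then
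$\gamma_j\in\Psi_\delta\subset\Delta_j^+$ for some $\delta\in\Gamma'$.
This gives $\delta(H_{\gamma_j})\ge2$, so $\delta=\gamma_j$. One defines
$\srank(\mk g)=2\,\#\Gamma$.

\subsection{Decompositions}

For $\gamma\in\Gamma$ put
\begin{gather*}
W_\gamma=\tfrac{\ri}{2}H_\gamma,\qquad
sl_\gamma(2)=\CC E_\gamma\oplus\CC H_\gamma\oplus\CC E_{-\gamma},\\
\mathcal V_\gamma=\bigoplus_{\alpha\in\Phi_\gamma^+}
\bigl(\mk g(\alpha)\oplus\mk g(-\alpha)\bigr),
\end{gather*}
and let $\mk o\subset\mk h$ be the common kernel of the roots in
$\Gamma$. Since these roots are orthogonal,
\begin{equation}\label{opart}
H-\tfrac12\sum_{\gamma\in\Gamma}\gamma(H)H_\gamma\in\mk o
\qquad\text{for all }H\in\mk h,
\end{equation}
and $\mk g=\mk o\oplus\bigoplus_{\gamma\in\Gamma}
(sl_\gamma(2)\oplus\mathcal V_\gamma)$ is an orthogonal decomposition.

\section{Hypercomplex pairs}\label{sec:pairs}

This section restates the definitions of \cite[Section 3]{DT2}. Let
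$\mk k_u\subset\mk u$ be a subalgebra, let $\mk p_u$ be its orthogonal
complement in $\mk u$, and let $\mk k$, $\mk p$ be their
complexifications.

\subsection{Definition}

A subset $\Gk\subset\Gamma$ is a {\bf substem} if $\gamma\in\Gk$ and
$\gamma\prec\delta$ imply $\delta\in\Gk$. We write
$\Gp=\Gamma\setminus\Gk$.

\begin{df}\label{pair}
The pair $(\mk u,\mk k_u)$ is a {\bf hypercomplex pair} if the following
conditions hold.

(i) The dimension of $\mk p_u$ is a positive multiple of four.

(ii) For some choice of $\mk h$ and $\Delta^+$ there is a substem $\Gk$
with
\begin{equation}\label{stemmed}
\mk k=(\mk o\cap\mk k)\oplus\bigoplus_{\gamma\in\Gk}
\bigl(sl_\gamma(2)\oplus\mathcal V_\gamma\bigr).
\end{equation}

(iii) $\rank(\mk g)+\srank(\mk k)\ge\rank(\mk k)+\srank(\mk g)$.
\end{df}

Suppose that (ii) holds. Then $\mk h\cap\mk k$ contains the coroots of
all the roots occurring in $\mk k$, so it is a Cartan subalgebra of
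$\mk k$. The positive roots of $\mk k$ form the disjoint union of the
sets $\Psi_\gamma$, $\gamma\in\Gk$. These sets do not change when they
are computed inside $\mk k$, because $\Phi_\gamma^+$ is stable under
$\alpha\mapsto\gamma-\alpha$. So $\Gk$ is the stem of $\mk k$, and (iii)
is equivalent to
\begin{equation}\label{ineq}
\dim\mk h-\dim(\mk h\cap\mk k)\ge2\,\#\Gp .
\end{equation}

\subsection{The associated structures}

Given a hypercomplex pair, choose a direct sum decomposition
\begin{equation}\label{oj}
\mk o\cap\mk p_u=\mk j_u\oplus\bigoplus_{\gamma\in\Gp}\RR Z_\gamma,
\qquad Z_\gamma\ne0,
\end{equation}
two anticommuting complex structures $I,J$ on $\mk j_u$, and complex
numbers $\rho_\gamma$ of modulus one for $\gamma\in\Gp$. Extend $I$ and
$J$ to $\mk p$ by the following formulas, in which $\gamma\in\Gp$:
\begin{align}
IW_\gamma&=Z_\gamma,&
IE_\alpha&=\ri E_\alpha\quad(\alpha\in\Psi_\gamma),\label{I}\\
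JE_\gamma&=\ol{\rho_\gamma}\,(W_\gamma+\ri Z_\gamma),&
JE_\alpha&=\ri N_{\gamma,-\alpha}\ol{\rho_\gamma}\,E_{\alpha-\gamma}
\quad(\alpha\in\Phi_\gamma^+).\label{J}
\end{align}
The remaining values are determined by requiring that $I$ and $J$ are
complex linear, commute with $\tau$, and have square $-1$.

\begin{df}
Let $\bK\subset\bU$ be a closed subgroup with Lie algebra $\mk k_u$, and
let $(I_M,J_M)$ be a LIHCS on $M=\bU/\bK$. The space $(M,I_M,J_M)$ is
{\bf associated with} the hypercomplex pair $(\mk u,\mk k_u)$ if, for
some choice of the above data, the natural identification of $\mk p_u$
with the tangent space at the origin takes $I,J$ to $I_M,J_M$.
\end{df}

\section{Necessary conditions}\label{sec:nec}

\subsection{The equations}

Throughout this section $M=\bU/\bK$ has positive dimension and carries a
LIHCS $(I_M,J_M)$. We transport $I_M,J_M$ to operators $I,J$ on
$\mk p_u$, extend them to $\mk p$ by complex linearity, and {\bf extend
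them by zero on} $\mk k$. So $I$ and $J$ are anticommuting operators on
$\mk g$. They commute with $\tau$, have kernel $\mk k$, and have square
$-1$ on $\mk p$. For $L=I$ and for $L=J$, invariance and integrability
give \cite[Ch.~X, \S6]{KN}
\begin{gather}
L[X,Y]=[X,LY],\qquad X\in\mk k,\ Y\in\mk g;\label{inv}\\
[LX,LY]-[X,Y]-L[LX,Y]-L[X,LY]\in\mk k,\qquad X,Y\in\mk p.\label{nij}
\end{gather}

Let $\mk p^\pm\subset\mk p$ be the $\pm\ri$-eigenspaces of $I$. Both $J$
and $\tau$ interchange them. We write $X=X_{\mk k}+X^++X^-$ for the
decomposition along $\mk g=\mk k\oplus\mk p^+\oplus\mk p^-$, and we put
\[
\mk q=\mk k\oplus\mk p^+ .
\]

\begin{lemma}\label{cocycle}
The space $\mk q$ is a subalgebra, and
\begin{equation}\label{coc}
J[X,Y]=\bigl([JX,Y]+[X,JY]\bigr)^-\qquad\text{for all }X,Y\in\mk q.
\end{equation}
\end{lemma}

\begin{proof}
For $L=I$, \eqref{inv} gives $[\mk k,\mk p^+]\subset\mk p^+$ and
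\eqref{nij} gives $[\mk p^+,\mk p^+]\subset\mk q$. So $\mk q$ is a
subalgebra, and so is $\tau\mk q=\mk k\oplus\mk p^-$.

If $X$ or $Y$ lies in $\mk k$, then \eqref{coc} follows from
\eqref{inv}. Let $X,Y\in\mk p^+$. Then $[JX,JY]\in\tau\mk q$, so the
$\mk p^+$-component of \eqref{nij} for $L=J$ reads
\[
[X,Y]^+=-J\Bigl(\bigl([JX,Y]+[X,JY]\bigr)^-\Bigr).
\]
Applying $J$ gives \eqref{coc}.
\end{proof}

\subsection{The choice of the Cartan subalgebra}

The next proposition concerns $I$ alone. It is classical (Wang
\cite{Wang}, Tits \cite{Tits}, Borel and Remmert \cite{BR}; see also
\cite{NW}), and we give the usual fixed point argument.

\begin{prop}\label{regular}
One can choose $\mk h$ and $\Delta^+$ so that

a) $\mk h$ normalizes $\mk k$, $\mk p^+$ and $\mk p^-$, and
$I\mk h_\RR\subset\mk h_\RR$;

b) there is $H_0\in\mk h\cap\mk q$ with
$\operatorname{Re}\alpha(H_0)>0$ for all $\alpha\in\Delta^+$;

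c) $\mk n^+\subset\mk q$.
\end{prop}

\begin{proof}
Let $\mathcal O$ be the orbit of $\mk q$ in the Grassmannian of $\mk g$
under the complex adjoint group. Since $\mk g=\mk u+\mk q$ and $\mk q$
normalizes itself, the $\Ad\bU$-orbit of $\mk q$ is open in
$\mathcal O$. It is also compact, so it equals $\mathcal O$, and
$\mathcal O$ is a projective variety. By Borel's theorem
\cite[10.4]{Borel}, a connected solvable linear algebraic group acting
on a non-empty projective variety has a fixed point. Apply this to the
Borel subgroup given by any $\tau$-stable Cartan subalgebra and any set
of positive roots. After conjugation by an element of $\bU$ the fixed
point is $\mk q$, that is,
\[
[\mk h\oplus\mk n^+,\mk q]\subset\mk q .
\]

As $\mk h$ is $\tau$-stable, it also normalizes $\tau\mk q$. Hence it
normalizes $\mk k=\mk q\cap\tau\mk q$, $\mk p=\mk k^\perp$,
$\mk p^+=\mk p\cap\mk q$ and $\mk p^-=\mk p\cap\tau\mk q$. Each of these
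spaces is therefore the sum of its intersection with $\mk h$ and of some
root spaces. So $I\mk h\subset\mk h$, and a) follows because $I$ commutes
with $\tau$.

Take $X\in\mk h_\RR$ with $\alpha(X)>0$ for all $\alpha\in\Delta^+$. The
element $H_0=X-\ri IX=X_{\mk k}+2X^+$ lies in $\mk h\cap\mk q$, and
$\operatorname{Re}\alpha(H_0)=\alpha(X)$. This proves b). Finally
$\alpha(H_0)E_\alpha=[H_0,E_\alpha]\in[\mk q,\mk n^+]\subset\mk q$ for
$\alpha\in\Delta^+$, which proves c).
\end{proof}

We fix these $\mk h$, $\Delta^+$, $H_0$ and the stem $\Gamma$ of
$\Delta^+$, and we put
\begin{gather*}
\Dk=\{\alpha\in\Delta\mid E_\alpha\in\mk k\}=-\Dk,\qquad
\Delta_{\mk p}^+=\Delta^+\setminus\Dk,\\
\Gk=\Gamma\cap\Dk,\qquad\Gp=\Gamma\setminus\Dk .
\end{gather*}
By the proposition,
\begin{equation}\label{ppm}
\mk p^\pm=(\mk h\cap\mk p^\pm)\oplus
\bigoplus_{\alpha\in\Delta_{\mk p}^+}\mk g(\pm\alpha).
\end{equation}
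For $\alpha\in\Dk$ we have $H_\alpha=[E_\alpha,E_{-\alpha}]\in\mk k$, so
\begin{equation}\label{kp}
\alpha(\mk h\cap\mk p)=0\qquad\text{for all }\alpha\in\Dk .
\end{equation}

\subsection{Solution of the integrability condition}

\begin{prop}\label{potential}
There is an element
$A=\sum_{\alpha\in\Delta_{\mk p}^+}a_\alpha E_{-\alpha}$ such that
\begin{align}
JE_\alpha&=[A,E_\alpha]^-,&&\alpha\in\Delta^+;\label{JE}\\
JH&\equiv[A,H]=\sum_{\alpha}a_\alpha\,\alpha(H)E_{-\alpha}\pmod{\mk h},
&&H\in\mk h\cap\mk q.\label{JH}
\end{align}
\end{prop}

\begin{proof}
We have $JH_0\in\mk p^-$, and no root vanishes on $H_0$. By \eqref{ppm}
we can therefore define $A$ by $JH_0\equiv[A,H_0]\pmod{\mk h}$.

Let $Y\in\mk q$ satisfy $[H_0,Y]=\lambda Y$. The operator $\ad H_0$
commutes with the projection onto $\mk p^-$, and $[\mk h,Y]^-=0$. So
\eqref{coc} with $X=H_0$ and the Jacobi identity give
\[
(\lambda-\ad H_0)JY=[JH_0,Y]^-=[[A,H_0],Y]^-=(\lambda-\ad H_0)[A,Y]^- .
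\]
Thus $JY-[A,Y]^-$ lies in the $\lambda$-eigenspace of $\ad H_0$ in
$\mk p^-$. By \eqref{ppm}, the kernel of $\ad H_0$ in $\mk p^-$ is
$\mk h\cap\mk p^-$, and all the other eigenvalues there have negative
real part. For $Y=E_\alpha$ we have $\operatorname{Re}\lambda>0$, which
gives \eqref{JE}. For $Y=H$ we have $\lambda=0$ and $[A,H]\in\mk p^-$,
which gives \eqref{JH}.
\end{proof}

We put $a_\alpha=0$ for $\alpha\in\Dk$, and we call
$S=\{\alpha\in\Delta^+\mid a_\alpha\ne0\}$ the {\bf support} of $A$.
Since $J$ vanishes on $\mk h\cap\mk k$, formula \eqref{JH} shows that
\begin{equation}\label{Sk}
\alpha(\mk h\cap\mk k)=0,\quad\text{and hence}\quad H_\alpha\in\mk p,
\qquad\text{for all }\alpha\in S.
\end{equation}

\subsection{The support of \texorpdfstring{$A$}{A}}

\begin{prop}\label{support}
We have $S=\Gp$. For all $\gamma,\delta\in\Gp$,
\begin{equation}\label{Jgamma}
|a_\gamma|=1,\qquad JE_\gamma=-a_\gamma H_\gamma^-,\qquad
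\delta(IH_\gamma)=0 .
\end{equation}
\end{prop}

\begin{proof}
We show by induction on $j=1,\dots,d+1$ that
\begin{equation}\label{ind}
S\subset\{\gamma_1,\dots,\gamma_{j-1}\}\cup\Delta_j .
\end{equation}
This is trivial for $j=1$. Assume it for some $j\le d$ and write
$\gamma=\gamma_j$. To pass to $j+1$ we must show that
$\alpha(H_\gamma)=0$ for all $\alpha\in S\setminus\{\gamma\}$.

If $\gamma\in\Gk$, then $H_\gamma\in\mk k$ and this follows from
\eqref{Sk}.

Let $\gamma\in\Gp$. By \eqref{ind} and \eqref{hr}, every
$\beta\in S\setminus\{\gamma\}$ has $\beta(H_\gamma)<2$. So
$[E_{-\beta},E_\gamma]\in\mk n^+\subset\mk q$ by Lemma \ref{stem}\,b),
and \eqref{JE} reduces to
\[
JE_\gamma=-a_\gamma H_\gamma^- .
\]
Since $E_\gamma\notin\mk k$, we get $a_\gamma\ne0$. Applying $\tau$ gives
$-JE_{-\gamma}=\ol{a_\gamma}H_\gamma^+$, and then applying $J$ gives
$E_{-\gamma}=\ol{a_\gamma}JH_\gamma^+$. By \eqref{Sk} we have
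$H_\gamma\in\mk p$, so $2H_\gamma^+=H_\gamma-\ri IH_\gamma$. Now
\eqref{JH} yields
\[
2E_{-\gamma}=\ol{a_\gamma}\sum_{\alpha\in S}a_\alpha
\bigl(\alpha(H_\gamma)-\ri\,\alpha(IH_\gamma)\bigr)E_{-\alpha}.
\]
The numbers $\alpha(H_\gamma)$ and $\alpha(IH_\gamma)$ are real.
Comparing coefficients, we find that both vanish for
$\alpha\in S\setminus\{\gamma\}$, and that $|a_\gamma|=1$ and
$\gamma(IH_\gamma)=0$. This completes the induction.

For $j=d+1$, \eqref{ind} says that $S\subset\Gamma$, so $S\subset\Gp$.
The opposite inclusion and \eqref{Jgamma} were obtained along the way.
\end{proof}

\subsection{Determination of \texorpdfstring{$\mk k$, $I$ and $J$}{k, I and J}}

\begin{lemma}\label{roots}
The set $\Gk$ is a substem, and $\mk k$ is given by \eqref{stemmed}. For
$\gamma\in\Gp$ we have $\Psi_\gamma\subset\Delta_{\mk p}^+$ and
\begin{equation}\label{Jalpha}
JE_\alpha=a_\gamma[E_{-\gamma},E_\alpha],\qquad\alpha\in\Phi_\gamma^+ .
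\end{equation}
\end{lemma}

\begin{proof}
Let $\gamma\in\Gamma$ and $\alpha\in\Phi_\gamma^+$. Every
$\delta\in\Gamma\setminus\{\gamma\}$ has
$\delta(H_\gamma)=0<1=\alpha(H_\gamma)$, so
$[E_{-\delta},E_\alpha]\in\mk n^+$ by Lemma \ref{stem}\,b). As
$S\subset\Gamma$, formula \eqref{JE} becomes
\[
JE_\alpha=a_\gamma[E_{-\gamma},E_\alpha]^- .
\]
If $\gamma\in\Gk$, the right side is zero, so $E_\alpha\in\mk k$. Thus
$\Psi_\gamma\subset\Dk$. If $\gamma\in\Gp$, then $H_\gamma\in\mk p$. No
root in $\Psi_\gamma$ vanishes on $H_\gamma$, so
$\Psi_\gamma\subset\Delta_{\mk p}^+$ by \eqref{kp}. In particular
$E_{\alpha-\gamma}\in\mk p^-$, which proves \eqref{Jalpha}.

So the root spaces in $\mk k$ are those listed in \eqref{stemmed}. For
$H\in\mk h\cap\mk k$, \eqref{Sk} shows that only the roots
$\gamma\in\Gk$ contribute to the sum in \eqref{opart}, and their coroots
lie in $\mk k$. This proves \eqref{stemmed}.

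Finally let $\gamma\in\Gk$ and $\gamma\prec\delta$. By Lemma
\ref{stem}\,c), $\delta$ is a linear combination of roots in
$\Psi_\gamma\subset\Dk$, so it vanishes on $\mk h\cap\mk p$. Hence
$H_\delta\notin\mk p$, and $\delta\in\Gk$ by \eqref{Sk}.
\end{proof}

It remains to describe the $I$-stable space $\mk t=\mk h\cap\mk p_u$. For
$\gamma\in\Gp$ it contains $W_\gamma$ and $Z_\gamma:=IW_\gamma$. Put
\[
\mk j_u=\{X\in\mk t\mid\gamma(X)=\gamma(IX)=0
\text{ for all }\gamma\in\Gp\}.
\]

\begin{lemma}\label{toral}
The space $\mk j_u$ is stable under $I$ and $J$. Formula \eqref{oj}
holds, and so does \eqref{ineq}.
\end{lemma}

\begin{proof}
By \eqref{Jgamma} and the orthogonality of the stem, the real linear
forms $-\ri\gamma$ and $\ri\gamma\circ I$ on $\mk t$, where
$\gamma\in\Gp$, are dual to the vectors $W_\gamma$ and $Z_\gamma$. Their
common kernel is $\mk j_u$, so
\[
\mk t=\mk j_u\oplus\bigoplus_{\gamma\in\Gp}
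(\RR W_\gamma\oplus\RR Z_\gamma).
\]
Since $\dim_\RR\mk t=\dim\mk h-\dim(\mk h\cap\mk k)$, this gives
\eqref{ineq}. It also gives \eqref{oj}, because the roots in $\Gk$
vanish on $\mk t$ by \eqref{kp}.

Clearly $\mk j_u$ is $I$-stable. For $X\in\mk t$ we have
$JX=JX^++\tau(JX^+)$. By \eqref{JH}, this lies in $\mk h$ if and only if
$\gamma(X^+)=0$ for all $\gamma\in S=\Gp$. Now
$2\gamma(X^+)=\gamma(X)-\ri\gamma(IX)$, where $\gamma(X)$ and
$\gamma(IX)$ are purely imaginary. Therefore
$\mk j_u=\{X\in\mk t\mid JX\in\mk t\}$, and this space is $J$-stable.
\end{proof}

\subsection{The main theorem}

\begin{theorem}[Dimitrov--Tsanov]\label{main}
Suppose that a coset space $M=\bU/\bK$ of positive dimension carries a
LIHCS $(I_M,J_M)$, where $\bU$ is a compact connected Lie group and $\bK$
is a closed subgroup. Then the Lie algebras $\mk u$, $\mk k_u$ of these
groups form a hypercomplex pair, and $(M,I_M,J_M)$ is associated with
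this pair.
\end{theorem}

\begin{proof}
Condition (i) of Definition \ref{pair} holds because $I$ and $J$ make
$\mk p_u$ a quaternionic vector space. Condition (ii) is contained in
Lemma \ref{roots}, and (iii) in Lemma \ref{toral}.

Lemma \ref{toral} also provides the decomposition \eqref{oj} and the
structures on $\mk j_u$. The formulas \eqref{I} hold by the definition
of $Z_\gamma$, by \eqref{ppm} and by Lemma \ref{roots}. For
$\gamma\in\Gp$ define $\rho_\gamma$ by $a_\gamma=-\ri\ol{\rho_\gamma}$.
Then $|\rho_\gamma|=1$. Since
\[
H_\gamma^-=-\ri(W_\gamma+\ri Z_\gamma),\qquad
[E_{-\gamma},E_\alpha]=-N_{\gamma,-\alpha}E_{\alpha-\gamma},
\]
the formulas for $J$ in \eqref{Jgamma} and \eqref{Jalpha} are exactly
\eqref{J}.
\end{proof}

\section{Semisimple hypercomplex pairs}\label{sec:ss}

The results of this section are Theorem 5.9 and the necessity part of
Corollary 5.12 of \cite{DT2}. They are obtained there by examining the
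simple Lie algebras in turn. We derive them from the count of simple
roots in $\Psi_\gamma$ made in \cite[Section 2.1]{DT1}.

\subsection{Counting simple roots}

\begin{lemma}\label{two}
For $\gamma\in\Gamma$ the set $\Pi\cap\Psi_\gamma$ has at most two
elements. If it has two, then $\Theta_\gamma$ is of type $A_m$ with
$m\ge2$.
\end{lemma}

\begin{proof}
The elements of $\Pi\cap\Psi_\gamma$ are simple roots of $\Theta_\gamma$.
Write $\gamma=\sum n_\alpha\alpha$ in the simple roots of
$\Theta_\gamma$, so that all $n_\alpha\ge1$. Then
$2=\sum n_\alpha\alpha(H_\gamma)$ is a sum of non-negative integers,
which proves the first claim.

If there are two such roots, join them by a path in the Dynkin diagram
of $\Theta_\gamma$. The sum of the simple roots along the path is a root
\cite[Ch.~VI, \S1.6]{Bou}. Its value on $H_\gamma$ is $2$, so it is
$\gamma$. Hence the path is the whole diagram and all $n_\alpha=1$. A
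multiple edge would give a root with a coefficient greater than $1$,
which is impossible because $\gamma$ is the highest root.
\end{proof}

\begin{theorem}\label{ss}
Let $(\mk u,\mk k_u)$ be a hypercomplex pair such that $\mk u$ is
semisimple and $\mk k_u$ contains no simple ideal of $\mk u$. Then
equality holds in Definition \ref{pair}\,(iii), and $(\mk u,\mk k_u)$ is
a direct sum of pairs
\[
\bigl(su(n),\,su(n-2k)\bigr),\qquad 1\le k<n/2,
\]
with $su(n-2k)$ embedded as the central diagonal block.
\end{theorem}

\begin{proof}
Let $\Dk$ be the set of roots occurring in $\mk k$. We have
$\dim\mk h=\#\Pi$, and the coroots $H_\alpha$, $\alpha\in\Pi\cap\Dk$, are
linearly independent in $\mk h\cap\mk k$. With \eqref{ineq} and Lemma
\ref{two} this gives
\[
2\,\#\Gp\le\dim\mk h-\dim(\mk h\cap\mk k)\le\#(\Pi\setminus\Dk)
\le2\,\#\Gp .
\]
So equality holds throughout. It follows that $\mk h\cap\mk k$ is spanned
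by those coroots, so $\mk k$ is generated by its root vectors and is the
sum of its intersections with the simple ideals of $\mk g$. It also
follows that $\Theta_\gamma$ is of type $A_m$, $m\ge2$, for every
$\gamma\in\Gp$.

The highest root of a simple ideal lies in $\Gp$, for otherwise the
substem property would put the whole ideal in $\mk k$. So the ideal is
$sl(n,\CC)$ for some $n$. Its stem is the chain of roots
$e_i-e_{n+1-i}$, $1\le i\le n/2$, and the $i$-th of these has $\Theta$ of
type $A_{n+1-2i}$. The set $\Gp$ meets this chain in its first $k\ge1$
members, and $n+1-2k\ge2$. The roots left for $\mk k$ are the $e_a-e_b$
with $k<a,b\le n-k$, and they generate the central block
$sl(n-2k,\CC)$.
\end{proof}

\subsection{Simply connected spaces}

\begin{coro}
If the space $M$ in Theorem \ref{main} is simply connected, then it is a
product of coset spaces $SU(n)/SU(n-2k)$ with $1\le k<n/2$, and its
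hypercomplex structure is associated with the corresponding pair.
\end{coro}

\begin{proof}
Let $\bU_s$ be the commutator subgroup of $\bU$. The space $M$ fibres
over the torus $\bU/\bU_s\bK$ with connected fibres. This torus is
therefore simply connected, hence a point, and $\bU_s$ is transitive on
$M$. Replace $\bU$ by the universal cover of $\bU_s$ and discard the
simple factors which act trivially. The isotropy group is connected
because $M$ is simply connected. Now apply Theorems \ref{main} and
\ref{ss}.
\end{proof}

\end{document}
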